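\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SLV}{\mathcal{SLV}}
\newcommand{\cld}{{\sf cd}}
\newcommand{\gld}{{\sf gd}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

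\begin{document}

\title{The least Bredon dimension of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grant, Meir and Patchkoria proved that a finite group has Bredon cohomological dimension at least $2$ with respect to every family of proper subgroups. We replace the constant $2$ by a bound which is optimal up to an absolute factor for every finite perfect group: the least dimension that occurs is comparable to the least degree of a non-trivial projective representation over any field. For the symmetric and alternating groups of degree $n\ge9$ we find the least dimension exactly. It is $\lfloor 3(n-1)/4\rfloor$ for $S_n$ and one less for $A_n$, and it is attained by the family of solvable subgroups. These results give sharp lower bounds for the equivariant dimension of a group with operators whose first non-abelian cohomology is non-trivial.
\end{abstract}

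\maketitle

\section{Introduction}

This article asks how small the Bredon dimension of a finite group can be. The question arises from the work of Grant, Meir and Patchkoria \cite{GMP} on groups with operators, where a lower bound for this dimension is the algebraic input to the equivariant Stallings--Swan theorem.

Let $\G$ be a group and let $\F$ be a \emph{family}, that is, a non-empty set of subgroups which contains all conjugates and all subgroups of its members. We call $\F$ \emph{proper} if $\G\notin\F$. A model for $E_\F(\G)$ is a $\G$-CW complex in which the members of $\F$ have contractible fixed sets and all other subgroups have empty fixed sets. The least dimension of a model is denoted by $\gld_\F(\G)$. Its algebraic counterpart $\cld_\F(\G)$ is the projective dimension of the constant module $\underline\Z$ over the orbit category $\mathcal O_\F\G$. The two are related by $\cld_\F(\G)\le\gld_\F(\G)\le\max\{3,\cld_\F(\G)\}$, see \cite{LM}.

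\begin{defn}
For a non-trivial finite group $\G$, put
\[
\delta(\G)=\min\{\cld_\F(\G)\mid \F\text{ a proper family of subgroups of }\G\}.
\]
\end{defn}

The main algebraic result of \cite{GMP}, Theorem 1.6 there, says that $\delta(\G)\ge2$, and equality holds for $A_5$. Dimension two is well understood geometrically. Oliver and Segev \cite{OS} classified the finite groups which act on an acyclic $2$-complex without a fixed point. Sadofschi Costa \cite{SC} recently completed the proof that a finite group acting on a contractible $2$-complex fixes a point, so that $\gld_\F(\G)\ge3$ for proper $\F$. For groups of Lie type, lower bounds in terms of the rank go back to work of Segev \cite{Segev}.

Our first result gives the optimal form of the inequality $\delta(\G)\ge2$ for the symmetric and alternating groups. We write $\SLV$ for the family of solvable subgroups.

\begin{thm}\label{thm:sym}
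For all $n\ge5$,
\[
\delta(S_n)\ge\left\lfloor\frac{3(n-1)}4\right\rfloor\qquad\text{and}\qquad
\delta(A_n)\ge\left\lfloor\frac{3(n-1)}4\right\rfloor-1 .
\]
If $n=5$ or $n\ge9$, then both inequalities are equalities, and the minima are attained by $\SLV$.
\end{thm}

The second result is a lower bound for every finite group. Let $\G^\infty$ be the last term of the derived series of $\G$. The rank of a group of Lie type means the rank of its $BN$-pair.

\begin{thm}\label{thm:lower}
Let $\F$ be a proper family of subgroups of a finite group $\G$, and suppose that $d=\cld_\F(\G)$ is finite. Then $\G^\infty$ has a simple quotient which is sporadic, or alternating of degree at most $(4d+10)/3$, or of Lie type and of rank at most $d$.
\end{thm}

The matching upper bound holds for all finite linear groups, and is independent of the field.

\begin{thm}\label{thm:linear}
If $k$ is a field and $\G$ is a finite subgroup of $\PGL_n(k)$, then $\cld_{\SLV}(\G)\le13n$.
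\end{thm}

\begin{cor}\label{cor:perfect}
There is an absolute constant $\kappa>0$ with the following property. Let $\G\ne1$ be a finite perfect group, and let $\nu(\G)$ be the least $n$ for which there is a non-trivial homomorphism $\G\to\PGL_n(k)$ over some field $k$. Then
\[
\kappa\,\nu(\G)\le\delta(\G)\le13\,\nu(\G).
\]
\end{cor}

\begin{proof}
The group $A_n$ has a faithful representation of degree $n$, and a simple classical group of rank $r$ has a faithful projective representation of degree at most $2r+2$. The remaining simple groups have such representations of bounded degree. Hence Theorem \ref{thm:lower} gives the first inequality. For the second, take a non-trivial projective representation of degree $\nu(\G)$. The subgroups with solvable image form a proper family. Its dimension is at most $13\,\nu(\G)$ by Theorem \ref{thm:linear}, together with (L4) and Proposition \ref{prop:leray} below.
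\end{proof}

Now let $\pi$ be a group on which a finite group $G$ acts by automorphisms. As in \cite{GMP}, the equivariant dimensions $\cld_G(\pi)$ and $\gld_G(\pi)$ are the dimensions of $\pi\rtimes G$ with respect to the family of sub-conjugates of $G$. The proof of the equivariant Stallings--Swan theorem \cite[Theorem 1.5]{GMP} uses the fact that $\cld_G(\pi)\le1$ forces the non-abelian cohomology $H^1(G;\pi)$ to be trivial. The exact threshold for this conclusion is $\delta(G)$.

\begin{cor}\label{cor:operators}
Let $G\ne1$ be finite. The least value of $\cld_G(\pi)$ among $G$-groups with $H^1(G;\pi)\ne\{1\}$ is $\delta(G)$, and it is attained by a finitely generated free group. In particular, this value is $\lfloor3(n-1)/4\rfloor-1$ when $G=A_n$ and $n\ge9$.
\end{cor}

For groups of Lie type our results determine $\delta$ only up to a constant factor, and we leave the following open.

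\begin{question}
What is the exact value of $\delta(\mathrm{PSL}_n(q))$?
\end{question}

Section \ref{sec:prelim} expresses Bredon dimension as a Leray number and collects facts about solvable groups. Theorems \ref{thm:sym} and \ref{thm:linear} are proved in Sections \ref{sec:sym} and \ref{sec:linear}. Section \ref{sec:lower} proves Theorem \ref{thm:lower}, using the classification of finite simple groups, and Section \ref{sec:operators} treats groups with operators.

\section{Preliminaries on Bredon dimension}\label{sec:prelim}

Until Section \ref{sec:operators}, the group $\G$ is finite. We identify a poset with its order complex. Homology has coefficients in an arbitrary field unless stated otherwise.

Bredon dimension does not increase on restricting a family to a subgroup, or on dividing by a normal subgroup which belongs to the family \cite[Lemmas 2.4 and 5.2]{GMP}. Adapting a term from \cite{OS}, we call $\F$ \emph{separating} if $H\in\F$ whenever $H$ has a normal subgroup in $\F$ with solvable quotient. A group of prime order has infinite cohomological dimension, so the two reductions show that $\F$ is separating whenever $\cld_\F(\G)$ is finite.

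\begin{defn}
The \emph{Leray number} $L(\Sigma)$ of a finite simplicial complex $\Sigma$ is the least $d\ge0$ such that $\rH_j(\Sigma[U])=0$ for all $j\ge d$, all induced subcomplexes $\Sigma[U]$ and all coefficient fields.
\end{defn}

An \emph{ideal} of $\G$ is a non-empty set $\CC$ of subgroups which is closed under taking subgroups. Let $\Sigma(\CC)$ be the complex whose faces are the subsets of $\G$ generating a member of $\CC$, and put $L(\CC)=L(\Sigma(\CC))$. We write $\CC_{>H}$ for the poset of members which properly contain $H$. We need four standard facts.

\begin{enumerate}[(L1)]
\item \emph{$L(\CC)$ is the least $d$ such that $\rH_j(\CC_{>H})=0$ for all $j\ge d$ and all $H\in\CC$.} Indeed, induced subcomplexes may be replaced by links of faces in the definition of $L$ \cite[Proposition 3.1]{KM2}. The link of a face which is not a subgroup is a cone. The link of a subgroup $H$ is equivalent to $\CC_{>H}$, by Quillen's fibre lemma applied to $\tau\mapsto\langle H,\tau\rangle$.
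\item \emph{A minimal non-face of $\Sigma$ has at most $L(\Sigma)+1$ elements}, since it induces the boundary of a simplex.
\item \emph{If $L(\Sigma)=d\ge1$, then some vertex link has Leray number at least $d-1$.} Take $U$ minimal with $\rH_{d-1}(\Sigma[U])\ne0$, and apply Mayer--Vietoris to the deletion of a vertex.
\item \emph{Let $f\colon\G\to\G'$ be a homomorphism and $\CC'$ an ideal of $\G'$. Then the pullback $\CC=\{H\mid f(H)\in\CC'\}$ satisfies $L(\CC)\le L(\CC')$, with equality if $f$ is onto.} This holds because $\Sigma(\CC)[U]\simeq\Sigma(\CC')[f(U)]$.
\end{enumerate}

The next proposition follows from familiar arguments; compare \cite{Brown} and \cite[Section 1]{OS}.

\begin{prop}\label{prop:leray}
If $\F$ is a separating family, then $\cld_\F(\G)=L(\F)$.
\end{prop}

\begin{proof}
Preorder the $\G$-set $\coprod_{K\in\F}\G/K$ by inclusion of stabilisers. Its nerve $X$ is a model for $E_\F(\G)$. Fix $H\in\F$, put $W=N_\G(H)/H$ and $Y=\F_{>H}$, and let $X^{>H}$ be the union of the $X^K$ with $K>H$. Taking stabilisers defines a $W$-map $X^{>H}\to Y$ which is a homotopy equivalence. Thus $D=C_*(X^H,X^{>H};\Z)$ is a complex of free $\Z W$-modules, quasi-isomorphic to the augmented chain complex of $Y$ shifted up by one.

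Every $\mathcal O_\F\G$-module has a finite filtration whose quotients are each concentrated on one conjugacy class. For a module concentrated on the class of $H$, with value $A$, the Bredon cohomology is that of $\Hom_W(D,A)$. When $A=\Z W$ this is $\rH^{*-1}(Y;\Z)$. By (L1) and universal coefficients, $L(\F)\le\cld_\F(\G)$.

Conversely, put $d=L(\F)$, so that $\Hom_\Z(D,\Z)$ has no cohomology above degree $d$. By transfer it suffices to prove the same for $\Hom_P(D,A)$, where $P$ is a Sylow subgroup of $W$. If $1\ne Q/H\le P$, then $Y^Q$ is contractible by means of $K\le KQ\ge Q$, since $\F$ is separating. If $P\ne1$, the union of these fixed sets is therefore contractible, and $P$ acts freely outside it. In all cases $D$ is chain homotopy equivalent to a finite complex $D'$ of finitely generated projective $\Z P$-modules. We have $\Hom_P(D',\Z P)\cong\Hom_\Z(D',\Z)$. So if the top degree of $D'$ exceeds $d$, then its top differential is split injective and can be cancelled. Repeating this leaves a complex of length at most $d$.
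\end{proof}

For a solvable group $K$, let $c(K)$ be the number of complemented (equivalently, non-Frattini) factors in a chief series. It does not depend on the series \cite[A.9.13]{DH}. For normal subgroups $B\le A$ of $K$, let $c_K(A/B)=c(K/B)-c(K/A)$ be the number of such factors between $B$ and $A$.

\begin{lem}\label{lem:c}
Let $K$ be solvable.
\begin{enumerate}[(a)]
\item If $N\unlhd K$, then $c(K)\le c(K/N)+c(N)$.
\item Suppose that $V=A/B$ is an elementary abelian $p$-group which embeds as a $K$-module in $W_1\oplus\dots\oplus W_b$, where $K$ permutes the summands transitively and $\dim W_i=w$. If a $p$-element of $K$ has $s$ cycles on the summands, then $c_K(V)\le ws$. If $p=2$, then $c_K(V)\le w\lceil b/2\rceil$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $M$ complement a chief factor $A/B$ of $K$ with $A\le N$. A maximal subgroup $M_1$ of $N$ containing $M\cap N$ complements the $N$-chief factor $A/(A\cap M_1)$, which lies between $B$ and $A$. Hence $c_K(N)\le c(N)$.

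(b) We may assume $B=1$. A maximal subgroup of $K$ either contains $V$ or meets it in a maximal submodule, so the radical of $V$ lies in $\Phi(K)$. Thus $c_K(V)$ is at most the length of the largest semisimple quotient of $V$. This is at most the dimension of the coinvariants $V_P$ of any $p$-subgroup $P$. For cyclic $P$, invariants and coinvariants have the same dimension, which proves the first assertion.

Let $p=2$. If $b$ is even, a Sylow $2$-subgroup $P$ fixes no summand. Filter $V$ by $P$-submodules so that each quotient embeds in the sum over one $P$-orbit $O$. Some element of $P$ has no fixed point in $O$, so that quotient contributes at most $w|O|/2$ to $\dim V_P$. If $b$ is odd, a Hall $2'$-subgroup is transitive on the summands. It has at most $w$ trivial composition factors on $\bigoplus W_i$, and the others have dimension at least two. So $V$ has length at most $w(b+1)/2$.
\end{proof}

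The following lemma rests on the description of intervals in solvable groups by Kratzer and Th\'evenaz \cite{KT}.

\begin{lem}\label{lem:attach}
Let $\CC'\subseteq\CC$ be ideals and let $j\ge0$. Suppose that every $K\in\CC\setminus\CC'$ is solvable with $c(K)\le j$. Then $\rH_j(\CC'_{>H})\to\rH_j(\CC_{>H})$ is onto for every subgroup $H$. In particular, an ideal $\CC$ of solvable groups has $L(\CC)\le\max_{K\in\CC}c(K)$.
\end{lem}

\begin{proof}
Add the missing subgroups $K>H$ in increasing order. Each step attaches a cone on the open interval $(H,K)$. It therefore suffices to show that $\rH_{t-2}((H,K))\ne0$ implies $t\le c(K)$, and we do this by induction on $|K|$. Let $A$ be a minimal normal subgroup of $K$. If $A\le H$, pass to $K/A$. If $HA=K$, then $H$ is maximal and $t=1$. Otherwise, every complement $M$ of $HA$ in the lattice $[H,K]$ is a maximal subgroup complementing $A$, so $c(M)=c(K)-1$. The homotopy complementation formula \cite{BW} identifies $(H,K)$ with the wedge of the suspensions of the intervals $(H,M)$, which completes the induction. The last assertion is the case $\CC'=\{1\}$.
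\end{proof}

\section{The symmetric and alternating groups}\label{sec:sym}

In this section $G$ is $S_n$ or $A_n$, and we put $\epsilon=0$ or $\epsilon=1$ respectively. For a partition $X$ of a set, $S_X$ is the corresponding Young subgroup. The \emph{rank} of $X$ is the number of points minus the number of blocks. Posets of partitions with bounded block size were studied in \cite{Sun,Jon}. For the lower bound we have to allow any invariant set of partitions which is closed under refinement.

\begin{prop}\label{prop:symlower}
If $n\ge5$ and $\F$ is a proper separating family in $G$, then $L(\F)\ge\lfloor3(n-1)/4\rfloor-\epsilon$.
\end{prop}

\begin{proof}
Let $\II$ be the set of partitions $X$ of $\{1,\dots,n\}$ with $S_X\cap G\in\F$. It is closed under refinement, and it is $S_n$-invariant because every partition is fixed by an odd permutation. It contains all partitions with blocks of size at most four, and it does not contain the partition with one block.

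Let $\Sigma$ be the complex whose faces are the graphs on $\{1,\dots,n\}$, viewed as sets of edges, whose partition into components lies in $\II$. If $G=S_n$, this is the subcomplex of $\Sigma(\F)$ induced on the transpositions. For transpositions $t_i$, the elements $(12)t_i$ generate the even part of $\langle(12),t_1,t_2,\dots\rangle$. So if $G=A_n$, the link in $\Sigma$ of the edge $12$ is an induced subcomplex of $\Sigma(\F)$. By (L3) and symmetry, it suffices in both cases to prove that $L(\Sigma)\ge\lfloor3(n-1)/4\rfloor$.

Let $C$ be the augmented rational chain complex of $\Sigma$, graded by the number of edges and filtered by the number of components. The associated graded complex is $\bigoplus_{X\in\II}\bigotimes_{B\in X}C_B$, where $C_B$ is spanned by the connected graphs on $B$. The homology $W_B$ of $C_B$ is a shift of that of the partition lattice of $B$. It is concentrated in degree $|B|-1$, and it restricts to the regular representation of a point stabiliser in $\Sym(B)$ \cite[Section 7]{Stanley}.

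Fix a set $U$ of points, and pass to the summand of $C$ on which $\Sym(U)$ acts by the sign. The orbit of $X$ contributes to the homology of the graded complex the multiplicity of the sign in $\bigotimes_BW_B$, as a representation of the stabiliser of $X$ in $\Sym(U)$. This is zero if $X$ has two singleton blocks in $U$, since their transposition acts trivially. It is also zero if $X$ has a block $B\subseteq U$ with $|B|\ge2$, because $W_B$ does not contain the sign representation of $\Sym(B)$. To see the latter, apply the same discussion to the acyclic complex of all graphs on $B$, with $U=B$. By induction on $|B|$ only the partition with one block could contribute, and so it cannot.

Let $j$ be least such that some member of $\II$ has $j+1$ blocks, one of which is a singleton. Then $1\le j\le\lceil(n-1)/4\rceil$. Since a point can be split off from a block, every member of $\II$ has at least $j$ blocks. A member with exactly $j$ blocks has no singleton. Take $U=\{j+1,\dots,n\}$. Then a contributing partition has $j$ blocks $B_1,\dots,B_j$ with $i\in B_i$, and possibly one further singleton. Its orbit is determined by the sequence $(|B_1|,\dots,|B_j|)$. Each such orbit contributes exactly one dimension, as the representation of the stabiliser is regular.

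Let $\mathcal A$ and $\mathcal B$ be the sets of sequences which occur with sum $n$ and $n-1$ respectively. They contribute in degrees $n-j$ and $n-j-1$. We claim that $|\mathcal B|>|\mathcal A|$. By the choice of $j$, the set $\mathcal B$ is non-empty. If $\mathcal A$ is non-empty, then $j\ge2$ and all entries of its sequences are at least two. Lowering the first entry by one injects $\mathcal A$ into $\mathcal B$. Lowering the second entry of a sequence in $\mathcal A$ with the largest first entry gives an element outside the image. This proves the claim. Hence $H_{n-j-1}(C)=\rH_{n-j-2}(\Sigma;\mathbb Q)$ is non-zero, and $L(\Sigma)\ge n-j-1\ge\lfloor3(n-1)/4\rfloor$.
\end{proof}

For the upper bound we estimate $c(K)$ for solvable permutation groups, by a count similar to that in Whiston's work on independent generating sets \cite{Wh}. If $K$ has degree $n$, define its \emph{defect} to be
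\[
\df(K)=\tfrac34n-c(K).
\]
Let $K^\Delta$ be the group induced on an orbit $\Delta$, and regard the kernel $N$ as a permutation group on the complement of $\Delta$. Lemma \ref{lem:c}(a) gives
\begin{equation}\label{eq:def}
\df(K)\ge\df(K^\Delta)+\df(N).
\end{equation}

\begin{lem}\label{lem:transitive}
Let $K$ be solvable and transitive of degree $n$. Then $\df(K)\ge0$. Moreover $\df(K)\ge\frac12$ if $n=6$, $\df(K)\ge1$ if $n=8$, and $\df(K)\ge\frac74$ for all other $n\ge5$.
\end{lem}

\begin{proof}
For $n\le4$ one has $c(K)\le n-1$, with equality only for $S_n$. This settles these degrees.

Next let $P$ be a primitive solvable group of degree $a\ge5$. We claim that every subgroup $M\le P$ has $c(M)\le(3a-7)/4$. For $a=5,7,11,13$, the number $c(M)$ is at most one more than the number of primes dividing $a-1$, which suffices. For $a=8$, either $M=\mathrm{A\Gamma L}_1(8)$ has three chief factors, or $|M|$ properly divides $168$; so $c(M)\le4$. For $a=9$ we have $c(M)\le2+3$, since every subgroup of the non-split extension $\GL_2(3)=2.S_4$ has $c\le3$. For $a\ge16$ the claim follows from the bound $\frac83\log_2a-\frac43$ on the composition length of a primitive group of degree $a$ \cite{GPRV}. In particular, the lemma holds for primitive $K$.

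Suppose now that $n\ge5$ and that $K$ has $b\ge2$ minimal blocks of size $a\ge2$. Let $N$ be the kernel of the action on the blocks, and put $T=K/N$. By induction the lemma holds for $T$. We have
\[
\df(K)=\df(T)+\tfrac34(a-1)b-c_K(N).
\]
If $a\ge5$, the claim and Lemma \ref{lem:c}(a) give $c_K(N)\le b(3a-7)/4$, so $\df(K)\ge b\ge2$. If $a=2$, then $c_K(N)\le\lceil b/2\rceil$ by Lemma \ref{lem:c}(b). The resulting lower bound for $\df(K)$ is $\frac12$ for $b=3$, is $1$ for $b=4$, and is at least $\frac74$ for $b\ge5$.

For the other two cases we make an observation. Suppose that $K$ permutes transitively $k$ normal subgroups $N_i$ of $N$ with $N/N_i\cong A_3$ or $S_3$. Then $\overline N=N/\bigcap N_i$ has at most $k+1$ chief factors under $K$. Indeed, let $l$ be the number of distinct sign characters of $N$ arising from these quotients. The group $O_3(\overline N)$ embeds in the $k$-dimensional module $\bigoplus O_3(N/N_i)$, and each $K$-composition factor of this module involves all $l$ characters. Also $\overline N/O_3(\overline N)$ has order at most $2^l$. So there are at most $k/l+l\le k+1$ factors.

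If $a=3$, the observation gives $c_K(N)\le b+1$, so $\df(K)\ge\df(T)+b/2-1$. This is enough unless $b=3$ or $4$. In those cases we apply Lemma \ref{lem:c}(b) to $O_3(N)$ and $N/O_3(N)$. For $b=3$ we obtain $c(K)\le2+1+2=5$. For $b=4$ and $T=S_4$ we obtain $c(K)\le3+2+2=7$. For $b=4$ and $T\ne S_4$ we already have $c(K)\le2+5=7$. Each of these gives $\df(K)\ge\frac74$.

If $a=4$, we claim that $c_K(N)\le b+2$. Let $V_i$ be the normal four-group on the $i$-th block. If $N\le\prod V_i$, use Lemma \ref{lem:c}(b). Otherwise each $V_i$ is an irreducible $N$-module. If these modules have $k$ distinct kernels, then $\prod V_i$ has at most $b/k$ composition factors under $K$. The observation now gives $c_K(N)\le b/k+k+1\le b+2$. Therefore $\df(K)\ge\df(T)+5b/4-2$. This is at least $1$ for $b=2$, and at least $\frac74$ for $b\ge3$.
\end{proof}

\begin{lem}\label{lem:defect}
Let $K\le G$ be solvable.
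\begin{enumerate}[(a)]
\item If all orbits of $K$ have length at most four, and the partition into orbits has rank $r$, then $c(K)\le\max\{0,r-\epsilon\}$.
\item $\df(K)\ge0$, and $\df(K)\ge\epsilon$ if $n\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$. For (a), let $\Delta$ be a non-trivial orbit, with kernel $N$. Then $c(K)\le|\Delta|-1+c(N)$, and induction applies if $N\ne1$. If $N=1$, then $c(K)\le|\Delta|-1\le r$. Equality throughout forces $K=\Sym(\Delta)$, which is not contained in $A_n$.

The first assertion of (b) follows from \eqref{eq:def} and Lemma \ref{lem:transitive}. Let $K\le A_n$. If all orbits have length at most four, use (a). If there is an orbit of length at least five and different from six, use \eqref{eq:def}. If there is an orbit of length six and $n>6$, then $\df(K)\ge\frac12+\frac34$ by induction. Finally, a solvable subgroup of $A_6$ embeds in $S_4$ or in $3^2{:}4$, and so has $c\le3$.
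\end{proof}

\begin{prop}\label{prop:symupper}
If $n=5$ or $n\ge9$, then the family $\SLV$ of $G$ satisfies $L(\SLV)\le\lfloor3(n-1)/4\rfloor-\epsilon$.
\end{prop}

\begin{proof}
Put $d=\lfloor3n/4\rfloor-\epsilon$. Lemmas \ref{lem:attach} and \ref{lem:defect} give $L(\SLV)\le d$, which is the assertion when $n\equiv1\pmod4$. So assume that $n\not\equiv1\pmod4$ and $n\ge10$; then $d\ge6$. We must show that $\rH_{d-1}(\SLV_{>H})=0$ for every solvable $H$.

\emph{Step 1. Let $\YY$ be the ideal of subgroups whose orbits all have length at most four. Then $\rH_{d-1}(\YY_{>H})=0$.}

We may assume that $H\in\YY$. Sending a group with orbit partition $X$ to $S_X\cap G$ is a closure operator on $\YY$. If $H$ is not closed, then $\YY_{>H}$ is contractible. Otherwise $\YY_{>H}$ retracts to its closed members. The non-trivial closed groups correspond to the partitions with blocks of size at most four and with rank between $\epsilon+1$ and $\lfloor3n/4\rfloor$. This poset has dimension $d-1$, so it suffices to show that it has no non-zero $(d-1)$-cycle $z$.

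Fix a partition $X_0$ of rank $\epsilon+1$, and consider the chains in $z$ which start at $X_0$. Those which end at a given $X$ define a top-dimensional cycle $z_X$ in the open interval $(X_0,X)$, and $\sum_Xz_X=0$. Each such $X$ has $\lceil n/4\rceil\ge3$ blocks. None is a singleton, because $n\not\equiv1\pmod4$. Call a block \emph{plain} if it is a union of singleton blocks of $X_0$. Since $X_0$ has rank at most two, every $X$ has a plain block.

Suppose that some $z_X$ is non-zero, and choose such an $X$ and a plain block $B$ with $|B|$ least. For $i\in B$, let $Y_i$ be obtained from $X$ by splitting off $i$. Any partition $X'\ne X$ of top rank above $Y_i$ merges $i$ with another block of $X$. It therefore has the plain block $B\setminus\{i\}$, and $z_{X'}=0$. Hence no chain of $z_X$ passes through any $Y_i$. So $z_X$ lies in the subposet of $(X_0,X)$ below the remaining coatoms, which retracts to the poset of their meets other than $X_0$. If $|B|\le3$, all these meets have $B$ as a block, so this poset is a cone. If $|B|=4$, they restrict on $B$ to partitions of type $(4)$, $(2,2)$ or $(1,1,1,1)$, so it has smaller dimension than $(X_0,X)$. In both cases $z_X=0$, a contradiction.

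\emph{Step 2. If $K\in\SLV\setminus\YY$ has $c(K)=d$, then one orbit of $K$ has length six and all others have length four.}

We have $\df(K)\le\epsilon+\frac12$. Let $\Delta$ be any orbit of length at least five, with kernel $N$. Lemma \ref{lem:transitive} gives $|\Delta|\le8$, so $\df(N)\ge\epsilon$. Now \eqref{eq:def} forces $|\Delta|=6$, $\df(N)=\epsilon$ and $n\equiv2\pmod4$. Thus all orbits of $K$, and hence of $N$, have length six or at most four. The degree of $N$ is divisible by four, so an $N$-orbit of length six would give $\df(N)\ge\frac12+\epsilon$. Lemma \ref{lem:defect}(a) now shows that all orbits of $N$ outside $\Delta$ have length four, and so they are orbits of $K$.

If $n\not\equiv2\pmod4$, Steps 1 and 2 and Lemma \ref{lem:attach} finish the proof.

\emph{Step 3. The case $n=4a+2$.} Here $a\ge2$ and $d=3a+1-\epsilon$.

Consider the groups $M=(P\times S_X)\cap G$, where $P$ is a transitive solvable group on a set $\Delta$ of six points, and $X$ partitions the other points into blocks of size four. Let $J(M)$ be the set of $K\le M$ which satisfy $K^\Delta=P$ and have at most $a$ orbits outside $\Delta$. Such a group $K$ determines $\Delta$, $P$ and $X$, so the sets $J(M)$ are disjoint.

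Let $\CC$ be the ideal generated by $\YY$ and all the groups $M$. A member of $\CC$ which contains a member of $J(M)$ lies in $J(M)$, or in some $J(M')$ with a larger group $P'$. Therefore $\CC'=\CC\setminus\bigcup J(M)$ is an ideal, and adding the sets $J(M)$ in order of increasing $|P|$ gives a chain of ideals from $\CC'$ to $\CC$. By Step 2 and Lemma \ref{lem:attach}, the inclusions $\YY_{>H}\subseteq\CC'_{>H}$ and $\CC_{>H}\subseteq\SLV_{>H}$ are onto in degree $d-1$. Adding $J(M)$ changes nothing unless $H<M$. In that case it attaches a cone along $\UU_{>H}$, where $\UU$ is the ideal of subgroups of $M$ not in $J(M)$. So it remains to prove that $\rH_{d-2}(\UU_{>H})=0$.

Put $N=S_X\cap G$ and $\UU'=\{K\le M\mid K^\Delta\ne P\}$. If $K\in\UU\setminus\UU'$, the orbit partition of $K\cap N$ has rank at most $3a-5$. Lemma \ref{lem:defect} gives $c(K)\le4+(3a-5-\epsilon)=d-2$. By Lemma \ref{lem:attach} we may therefore replace $\UU$ by $\UU'$. If $N\not\le H$, then $\UU'_{>H}$ is empty, or contractible by means of $K\le KN\ge HN$. If $N\le H$, we may compute in $M/N\cong P$. All subgroups of $P$ have $c\le4\le d-2$, so Lemma \ref{lem:attach} gives the required vanishing.
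\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Only separating families have finite dimension. The theorem therefore follows from Propositions \ref{prop:leray}, \ref{prop:symlower} and \ref{prop:symupper}.
\end{proof}

\section{Linear groups}\label{sec:linear}

Unipotent subgroups and tori of $\GL_n(q)$ can have arbitrarily many complemented chief factors when $n$ is fixed. We remove their contributions one after the other, using the following lemma.

\begin{lem}\label{lem:cover}
Let $Q$ be a finite poset of dimension at most $h$, and let $\CC_x\subseteq\CC$ be ideals indexed by $x\in Q$. Suppose that $Q_H=\{x\mid H\in\CC_x\}$ is contractible for each $H\in\CC$. Suppose also that $\CC_\sigma=\bigcap_{x\in\sigma}\CC_x$ has Leray number at most $e\ge1$ for each non-empty chain $\sigma$ in $Q$. Then $L(\CC)\le h+e$.
\end{lem}

\begin{proof}
We may take $e$ to be an integer. For $U\subseteq\G$, let $Z$ be the union of the spaces $\sigma\times\Sigma(\CC_\sigma)[U]$ in $Q\times\Sigma(\CC)[U]$. The projection $Z\to\Sigma(\CC)[U]$ has fibre $Q_{\langle\tau\rangle}$ over the interior of a face $\tau$, so it is a homology equivalence. The other projection gives a spectral sequence with $E^1_{ij}=\bigoplus_{\dim\sigma=i}H_j(\Sigma(\CC_\sigma)[U])$ converging to $H_*(Z)$. These terms vanish if $i>h$ or $j\ge e$.
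\end{proof}

Let $q$ be a power of a prime $p$, and put $J=2^{3.1n}$. Dornhoff \cite{Dor} proved that a finite solvable subgroup of $\GL_n(\mathbb C)$ has an abelian normal subgroup of index at most $2^{4n/3-1}3^{10n/9-1/3}$, which is less than $J$. If $H\le\GL_n(q)$ is solvable, then $H/O_p(H)$ acts faithfully on the semisimplification of $\overline{\mathbb F}_p^{\,n}$. By the Fong--Swan theorem this representation lifts to characteristic zero. The kernel of the lift is a normal $p$-subgroup, and hence is trivial. Consequently
\begin{equation}\label{eq:jordan}
H/O_p(H)\text{ has an abelian normal $p'$-subgroup of index at most }J.
\end{equation}
Let $\CC$ be the ideal of solvable subgroups of $\GL_n(q)$ whose Sylow $p$-subgroups have order at most $J$, and put $J'=2^nJ^3$.

\begin{lem}\label{lem:abelian}
For $H\in\CC$, the poset of abelian normal $p'$-subgroups of index at most $J'$ in $H$ is contractible.
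\end{lem}

\begin{proof}
Put $U=O_p(H)$. By \eqref{eq:jordan}, $H$ has a normal subgroup $U\rtimes T$ of index at most $J$, with $T$ an abelian $p'$-group. The group $A=C_T(U)=O_{p'}(UT)$ is normal in $H$. The quotient $T/A$ acts faithfully on $U/\Phi(U)$ and spans a commutative semisimple algebra there, so $|T/A|\le|U|$. Hence $|H:A|\le J^3$.

Let $N$ be the product of all abelian normal $p'$-subgroups of $H$. We claim that $|A:A\cap Z(N)|\le2^n$. Let $\Omega$ be the set of characters of $A$ which occur in $\overline{\mathbb F}_p^{\,n}$. If $B$ is an abelian normal $p'$-subgroup, then $[A,B]\le A\cap B$. For $\chi\in\Omega$, the characters $\chi([\,\cdot\,,b])$ with $b\in B$ therefore form a group $D_{\chi,B}$. The coset $\chi D_{\chi,B}$ is the $B$-orbit of $\chi$, so it lies in $\Omega$. Let $D$ be the group generated by all the $D_{\chi,B}$. Its annihilator in $A$ is $A\cap Z(N)$, since the characters in $\Omega$ have trivial common kernel.

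Build up $D$ by adjoining one $D_{\chi,B}$ at a time. If a step multiplies the order by $s$, it merges $s$ cosets which meet $\Omega$. So the number of cosets meeting $\Omega$ drops by at least $s-1$. That number is at most $n$ to begin with, and $s\le2^{s-1}$. Thus $|D|\le2^n$, as claimed.

It follows that $Z(N)$ belongs to the poset, and $B\le BZ(N)\ge Z(N)$ is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We first bound $L(\CC)$. Let $Q$ be the poset of commutative semisimple unital subalgebras $E\subseteq M_n(\mathbb F_q)$. These have dimension at most $n$, so $\dim Q<n$. Put
\[
\CC_E=\{H\in\CC\mid H\text{ normalises }E\text{ and }|H:H\cap E|\le J'\}.
\]
The maps $E\mapsto H\cap E$ and $A\mapsto\mathbb F_q[A]$ are adjoint, so $Q_H$ is equivalent to the contractible poset of Lemma \ref{lem:abelian}. Let $\sigma$ be a chain with least element $E$, and recall that $E^\times$ is an abelian $p'$-group. Then $\CC_\sigma$ is an ideal of the common normaliser of $\sigma$, pulled back from an ideal of $N(E)/E^\times$ whose members have order at most $J'$. By (L1) and (L4), $L(\CC_\sigma)\le\log_2J'=10.3n$. Lemma \ref{lem:cover} gives $L(\CC)\le11.3n$.

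Next we bound $L(\SLV)$ for $\GL_n(q)$. Now let $Q$ be the poset of unipotent radicals $R$ of parabolic subgroups, including $R=1$. Again $\dim Q<n$. Let $\CC_R$ consist of the solvable $H\le N(R)$ such that the $p$-part of $|H:H\cap R|$ is at most $J$. If $R$ is the least element of a chain $\sigma$, then $N(R)/R$ embeds in $\GL_n(q)$ as a Levi subgroup, and $\CC_\sigma$ is the pullback of $\CC$ to the common normaliser of $\sigma$. So $L(\CC_\sigma)\le11.3n$.

To see that $Q_H$ is contractible for solvable $H$, we use the argument of Bouc \cite{Bouc}. Let $Q'$ be the poset of all $p$-subgroups $R$ normalised by $H$ for which $|H:H\cap R|$ has $p$-part at most $J$. It contains $O_p(H)$ by \eqref{eq:jordan}, and is contracted by $R\le RO_p(H)\ge O_p(H)$. If $R\ne O_p(N(R))$, then $Q'_{>R}$ is contracted by
\[
R'\ge N_{R'}(R)\le N_{R'}(R)\,O_p(N(R))\ge O_p(N(R)).
\]
Deleting all such $R$, in increasing order, therefore preserves the homotopy type. By the Borel--Tits theorem, what remains is $Q_H$. Lemma \ref{lem:cover} now gives $L(\SLV)\le12.3n$.

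Finally, a finite subgroup of $\PGL_n(k)$ is a central quotient of a finite subgroup $\widetilde\G$ of $\mathrm{SL}_n(\overline k)$. The matrix entries of $\widetilde\G$ generate a finitely generated domain. Reducing modulo a suitable maximal ideal embeds $\widetilde\G$ in some $\GL_n(q)$. The theorem follows from (L4) and Proposition \ref{prop:leray}.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We begin with the groups of Lie type. This case is a Helly argument of a known kind (compare \cite{Segev,Farb}), which we include in order to cover all types.

\begin{lem}\label{lem:lie}
A finite simple group $S$ of Lie type and rank $r$ has $\delta(S)\ge r$.
\end{lem}

\begin{proof}
Since $\delta(S)\ge2$, we may assume $r\ge3$. Index the root subgroups $U_\alpha$ by a root system of type $A$, $B$, $D$, $E$ or $F_4$ with the same Weyl group as $S$. We use the following standard facts \cite[Chapter 2]{GLS}. Root subgroups whose roots lie in an open half-space generate a $p$-group. If $\alpha$ and $\beta$ make an angle of $2\pi/3$, then $[U_\alpha,U_\beta]=U_{\alpha+\beta}$. The group $\langle U_\alpha,U_{-\alpha}\rangle$ contains an element which permutes the root subgroups as the reflection in $\alpha$ does. The root subgroups generate $S$.

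Let $\Psi$ consist of the simple roots $\alpha_i$, the simple roots of the subsystem of long roots, and the lowest root $-\theta$. The long roots form an irreducible simply laced system, so the group generated by the $U_\alpha$ with $\alpha\in\Psi$ contains all long root subgroups. Every short root is conjugate to its negative under the Weyl group of the long roots. Hence this group contains all $U_{\pm\alpha_i}$, and equals $S$.

We claim that any $r$ members of $\Psi$ lie in an open half-space. Equivalently, $\theta$ is not a non-negative combination of fewer than $r$ positive members of $\Psi$. This is clear in the simply laced types. In type $B_r$ we have $\theta=\alpha_1+2\alpha_2+\dots+2\alpha_r$, and the extra root is $\alpha_{r-1}+2\alpha_r$. One needs $\alpha_1,\dots,\alpha_{r-2}$ and two further roots. In type $F_4$ we have $\theta=2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$, and the extra roots are $\alpha_2+2\alpha_3$ and $\alpha_2+2\alpha_3+2\alpha_4$. One needs $\alpha_1$, and $(3,4,2)$ is not a combination of two of the vectors $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,2,0)$, $(1,2,2)$.

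So if $\F$ is proper and separating, then $\bigcup_{\alpha\in\Psi}U_\alpha$ contains a minimal non-face of $\Sigma(\F)$, and this has more than $r$ elements. Now apply (L2) and Proposition \ref{prop:leray}.
\end{proof}

To pass to arbitrary groups we use the topological colourful Helly theorem of Kalai and Meshulam \cite[Theorem 1.6]{KM1}. Suppose that a complex $\Sigma$ on a set $V$ contains all independent sets of a matroid on $V$ with rank function $\rho$. The theorem states that $\rho(V\setminus\tau)\le L(\Sigma)$ for some face $\tau$.

\begin{lem}\label{lem:product}
Let $\F$ be a proper family of dimension at most $d$ in a product $T_1\times\dots\times T_m$ of non-abelian simple groups, and write $T_I=\prod_{i\in I}T_i$. Let $A$ be the complement of a maximal set $I$ with $T_I\in\F$, and let $B$ be a minimal set with $T_B\notin\F$. Then $2|A|\le d$ and $3|B|\le d+1$.
\end{lem}

\begin{proof}
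Each $T_i$ is generated by its involutions, by the Feit--Thompson theorem. A proper subgroup omits at least two of them: a unique omitted involution would be centralised by that subgroup, and hence by $T_i$.

Dividing by $T_I$ gives a family in $T_A$ of dimension at most $d$ which contains no $T_i$. Let $V$ be the set of involutions in the groups $T_i$ with $i\in A$. Call a subset independent if it has at most two elements in each $T_i$. Independent sets generate solvable groups, so they are faces. Every face $\tau$ has $\rho(V\setminus\tau)=2|A|$, and therefore $2|A|\le d$.

Next take a minimal non-face of $\Sigma(\F)$ consisting of involutions from the groups $T_i$ with $i\in B$. If it had at most two elements in some $T_i$, it would generate the product of a solvable group with a subgroup of $T_{B\setminus\{i\}}$, and this lies in $\F$. So it has at least $3|B|$ elements, and (L2) applies.
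\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The family $\F$ is separating, so $\G^\infty\notin\F$. Restrict to $\G^\infty$, and divide by a normal subgroup which is maximal subject to lying in $\F$. We may thus assume that $\G$ is perfect, that $\cld_\F(\G)\le d$, and that $\F$ contains no non-trivial normal subgroup. A minimal normal subgroup of $\G$ is then a product $M=T_1\times\dots\times T_m$ of non-abelian simple groups, and $M\notin\F$.

If $m=1$, then $\G/C_\G(M)\cong M$, since the outer automorphism group of $M$ is solvable. As $\delta(M)\le d$, the conclusion follows from Theorem \ref{thm:sym} and Lemma \ref{lem:lie}.

Suppose that $m>1$, and take $A$ and $B$ as in Lemma \ref{lem:product}. For each $g\in\G$ we have $T_{gB}\notin\F$, so $gB$ meets $A$. Since $\G$ is transitive on the factors, averaging $|A\cap gB|$ over $g$ gives
\[
m\le|A||B|\le d(d+1)/6 .
\]
Let $P$ be the primitive group induced by $\G$ on a system of maximal proper blocks in $\{1,\dots,m\}$. It is perfect, so its degree $m'$ is at least five. If $P=A_{m'}$, then $m'<|A|+|B|\le d$, because otherwise some element would move the blocks meeting $B$ away from those meeting $A$. So $P$ is a quotient of the required kind.

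Otherwise $P$ does not contain $A_{m'}$, and Mar\'oti's bound \cite[Corollary 1.1]{Mar} gives $|P|<50\,m^{\sqrt m}=50x^{2x}$, where $x=\sqrt m\ge\sqrt5$. Let $S$ be a simple quotient of $P$. If $S$ has Lie type and rank $r\ge3$ in characteristic $p$, then $p^{r(r+1)/2}$ divides $m!$. Hence $r(r+1)/2<m$, and so $r\le d$. Ranks one and two are allowed because $d\ge2$. Finally, suppose that $S=A_n$ with $n>(4d+10)/3$. Since $d+\frac12>\sqrt6\,x$, we have $n>3x+2$, and so $n\ge9$. Stirling's formula gives $n!>7x^{3x+2}\ge175x^{2x}$, which contradicts the bound on $|P|$.
\end{proof}

\section{Groups with operators}\label{sec:operators}

\begin{proof}[Proof of Corollary \ref{cor:operators}]
Write $\mathcal G$ for the family of sub-conjugates of $G$ in $\pi\rtimes G$. The graph of a non-principal cocycle is a copy of $G$ which is not in $\mathcal G$; see \cite[Proposition 4.1]{GMP}. Restricting to it gives $\cld_G(\pi)\ge\delta(G)$.

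Conversely, let $\F$ be a proper family attaining $\delta(G)$. Form a graph of groups with two vertex groups $G_1$ and $G_2$, both copies of $G$, and with one edge joining them for each $H\in\F$, with edge group $H$. Its fundamental group $\Lambda$ maps onto $G$ by the identity on both vertex groups. The kernel $\pi$ is finitely generated and free, and $\Lambda=\pi\rtimes G_1$.

A subgroup of $G_2$ is conjugate into $G_1$ if and only if it fixes an edge of the Bass--Serre tree at the vertex of $G_2$. Hence $\mathcal G$ restricts to $\F$ on $G_2$. In particular the complement $G_2$ is not conjugate to $G_1$, so $H^1(G;\pi)\ne\{1\}$. Finite subgroups have contractible fixed sets in the tree, which gives an exact sequence of $\mathcal O_{\mathcal G}\Lambda$-modules
\[
0\to\bigoplus_{H\in\F}\Z[(\Lambda/H)^{(-)}]\to\Z[(\Lambda/G_1)^{(-)}]\oplus\Z[(\Lambda/G_2)^{(-)}]\to\underline\Z\to0 .
\]
The summand belonging to $G_2$ is induced from the constant $\mathcal O_\F G_2$-module, and the other summands in the first two terms are free. Induction from a subgroup is exact and preserves projectives. Therefore $\cld_G(\pi)\le\max\{1,\cld_\F(G)\}=\delta(G)$.
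\end{proof}

\begin{ex}
For $G=A_5$ and $\F=\SLV$, the construction gives a finitely generated free $G$-group $\pi$ with $\cld_G(\pi)=2$. The subgroup $G_2$ has no fixed point on any model for $E_{\mathcal G}(\Lambda)$, so by \cite[Theorem 1.2]{SC} no model is two-dimensional. By \cite[Theorem 1.4]{GMP}, the equivariant Lusternik--Schnirelmann category satisfies $\cat_G(\pi)=2$, while $\gld_G(\pi)=3$. Thus the exceptional case of the equivariant Eilenberg--Ganea theorem, which is the subject of \cite[Question 1.11]{GMP}, already occurs for a free group.
\end{ex}

\end{document}
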